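\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\normal}{\triangleleft}

\title[Relatively projective groups in free products]{Embedding relatively projective groups in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A closed subgroup $G$ of a free profinite or pro-$p$ product may fail to have a Kurosh decomposition. What survives is a lifting property: by Haran \cite[Corollary 5.4]{Haran}, $G$ is projective relative to its intersections with the conjugates of the factors. One asks whether every relatively projective group arises in this way.

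Let the distinguished subgroups be the stabilizers $G_t$ of an action of $G$ on a profinite space $T$. Haran \cite[Theorem 9.5]{Haran} answered the question when $T\to T/G$ has a continuous section; see also \cite[Proposition 2.5]{Z22}. The free product decomposition that Wilkes \cite{Wilkes} derives from relative cohomology also belongs to this case. But a section need not exist. Haran and Zalesskii \cite{HZ} dispensed with it for pro-$p$ groups, and the purpose of this paper is to give a short, elementary proof of their theorem.

Put $T'=\{t\in T\mid G_t\ne1\}$. The hypotheses are:
\begin{itemize}
\item[(a)] the groups $G_t$, $t\in T'$, are pairwise distinct, and each is maximal among the stabilizers;
\item[(b)] $G$ is projective relative to $\{G_t\mid t\in T\}$ (Definition~\ref{def proj}).
\end{itemize}
The maximality in (a) is implicit in \cite{HZ} and is necessary for the conclusion; see Remark~\ref{maximality}.

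\begin{thm}[{\cite[Theorem 1.1]{HZ}}]\label{first}
Suppose that a pro-$p$ group $G$ acts on a profinite space $T$ and that (a), (b) hold. Let $L$ be a copy of $G$. Then there are a free pro-$p$ group $F$ and a monomorphism $\zeta\colon G\to H=L\amalg F$ with
\begin{equation}\label{goal}
\{\zeta(G_t)\mid t\in T'\}=\{L^\sigma\cap\zeta(G)\mid\sigma\in H\}\smallsetminus\{1\}.
\end{equation}
\end{thm}

This is a special case of the main theorem:

\begin{thm}[{\cite[Theorem 1.2]{HZ}}]\label{main}
Let $G$ and $T$ be as above, let $L$ be any pro-$p$ group, and let $\rho\colon G\to L$ be a homomorphism that is injective on every $G_t$. Then there are a free pro-$p$ group $F$ and a monomorphism $\zeta\colon G\to H=L\amalg F$ satisfying \eqref{goal}. Moreover, there is a continuous map $\theta\colon T\to H$ such that
$$
\zeta(G_t)=\rho(G_t)^{\theta(t)}=L^{\theta(t)}\cap\zeta(G)\qquad\text{for all }t\in T.
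$$
\end{thm}

The proof in \cite{HZ}, the only earlier one we know, forms a universal HNN-type extension of $G\amalg L$ and shows that it is a free product containing $G$. For finite $L$ this is done by studying centralizers, with the help of a structure theorem for virtually free pro-$p$ groups \cite{Z19} that rests on $p$-adic representation theory. Inverse limits and a cohomological criterion then give the general case.

We avoid all of this by the following observation. Injectivity of $\zeta$, and upper bounds for the groups $L^\sigma\cap\zeta(G)$, can be checked in a quotient of $L\amalg F$. So it suffices to find \emph{some} pro-$p$ group $A$ in which $G$ and $L$ are placed correctly, and then to lift $G\to A$ along an epimorphism $L\amalg F\to A$. The lifting is supplied by relative projectivity (Section~\ref{sec lifting}). The group $A$ is written down explicitly, without using projectivity (Section~\ref{sec models}). For Theorem~\ref{first} one can simply take $A=G\ltimes M$, where $M$ is the kernel of the augmentation $\F_p[[T]]\to\F_p$.

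One more lemma, which uses only Sylow theory, removes the restriction to pro-$p$ groups.

\begin{thm}\label{general}
Let $\C$ be a class of finite groups closed under subgroups, quotients and extensions. Theorems \ref{first} and \ref{main} remain true with pro-$\C$ groups, free pro-$\C$ groups and free pro-$\C$ products in place of the pro-$p$ ones.
\end{thm}

For the class of all finite groups this answers Problem 2 of \cite[Section 4]{Z22}. As far as we know, it was previously available only in the presence of a section, the form in which it is used in \cite{LZ}.

\medskip
Throughout, groups are pro-$\C$, subgroups are closed, maps are continuous, actions are on the right, and $x^y=y^{-1}xy$. For Theorems \ref{first} and \ref{main} the reader may take $\C$ to be the class of finite $p$-groups and stop before Lemma~\ref{Sylow}. No result of \cite{HZ} is used; we refer to it by the numbering of the arXiv version of August 2022.

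\section{Actions and semidirect products}

We use three textbook facts.

\begin{itemize}
\item[(F1)] If $G$ acts freely on a profinite space $Y$, then $Y\to Y/G$ has a continuous section \cite[Lemma 5.6.5]{RZ}. Equivalently, there is a map $f\colon Y\to G$ with $f(yg)=f(y)g$. In particular, every epimorphism of profinite groups has a continuous set-theoretic section.
\item[(F2)] A profinite $G$-space $T$ is the inverse limit of its finite quotient $G$-spaces \cite[Lemma 5.6.4]{RZ}. By compactness, a subgroup of $G$ that fixes a point of $T/U$ for all sufficiently small open $U\normal G$ fixes a point of $T$.
\item[(F3)] In a free pro-$\C$ product $H=H_1\amalg H_2$ we have $H_1\cap H_1^\sigma=1$ for all $\sigma\in H\smallsetminus H_1$ (Herfort and Ribes; see \cite[Theorem 9.1.12]{RZ}).
\end{itemize}

If $P$ is a profinite $L$-module, we write $L\ltimes P$ as the set of pairs $(l,m)$ with the product $(l,m)(l',m')=(ll',ml'+m')$, and identify $l$ with $(l,0)$. The conjugate of $l$ by $(1,m)$ is
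$$
l^m=(l,m-ml).
$$
Hence
\begin{equation}\label{fixed}
l^m=l^{m'}\quad\Longleftrightarrow\quad l\text{ fixes }m-m'.
\end{equation}

\section{Relatively projective groups}

\begin{defi}\label{def proj}
A group $G$ is \textbf{projective relative to} a family $\G$ of subgroups if the following holds. Let $\alpha\colon B\to A$ be an epimorphism of groups in $\C$, let $\B$ be a conjugation-invariant family of subgroups of $B$, and let $\varphi\colon G\to A$ be a homomorphism. Suppose that for each $\Gamma\in\G$ the restriction $\varphi|_\Gamma$ lifts to a homomorphism from $\Gamma$ into a member of $\B$. Then $\varphi$ lifts to a homomorphism $\gamma\colon G\to B$ that maps each $\Gamma\in\G$ into a member of $\B$.
\end{defi}

This is \cite[Definition 3.2]{HZ}, except that we require it only for $B\in\C$, which can only weaken (b). Adding a free orbit to $T$ affects neither the hypotheses nor the conclusions of the theorems, so from now on $T\ne\emptyset$.

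The next lemma is known; \cite{HZ} quotes it from \cite[Proposition 5.5.3]{HJ}. We include a proof to keep the paper self-contained.

\begin{lem}\label{disjoint}
If (a) and (b) hold, then $G_t\cap G_{t'}=1$ for all $t\ne t'$.
\end{lem}

\begin{proof}
Let $1\ne g\in G_t\cap G_{t'}$, and let $U\normal G$ be open with $g\notin U$. Put $A=G/U$ and $a=gU$, and let $p$ be a prime dividing the order of $a$. Choose a finite $A$-set $X$ whose stabilizers $A_x$ are exactly the images of the groups $G_u$, $u\in T$. Let $A$ act diagonally on $X\times A$, and let $q\colon\F_p[X\times A]\to\F_p[X]$ be induced by the projection.

The groups $A_x^m$, with $x\in X$ and $q(m)=x$, form a conjugation-invariant family of subgroups of $B=A\ltimes\Ker q$, and $A_x^m$ projects isomorphically onto $A_x$. By (b), the map $G\to A$ has a lift $\gamma\colon G\to B$ with $\gamma(G_t)\le A_x^m$ and $\gamma(G_{t'})\le A_{x'}^{m'}$ for two members of this family. Then $a^m=\gamma(g)=a^{m'}$, so $a$ fixes $m-m'$, by \eqref{fixed}. Since $\langle a\rangle$ acts freely on $\{x\}\times A$, the coefficient of $x$ in $q(m-m')=x-x'$ is zero. Thus $x=x'$.

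So the image of $\langle G_t,G_{t'}\rangle$ in $A$ lies in the image of one stabilizer, that is, $\langle G_t,G_{t'}\rangle$ fixes a point of $T/U$. By (F2) it fixes a point $u\in T$, and (a) gives $t=u=t'$.
\end{proof}

\begin{rem}\label{maximality}
Condition (a1) of \cite{HZ} mentions only the first half of (a), and trivial intersections are then invoked in \cite[Remark 5.8]{HZ}. The second half has to be understood as well. It follows from \eqref{goal} by (F3), so assuming it loses no case in which the conclusion is true. And it is not automatic with the definition as worded. Indeed, let $G=C\amalg C'$ with $|C|=|C'|=p$, and let $T$ consist of a fixed point and the coset space $C\backslash G$. The stabilizers are distinct, and (b) holds trivially because $G$ is one of them, but $1\ne C<G$.
\end{rem}

\section{Intertwiners}\label{sec lifting}

\begin{defi}
Let $G$ act on $T$, and let $\psi,\varphi\colon G\to A$ be homomorphisms. An \textbf{intertwiner from $\psi$ to $\varphi$} is a map $\tau\colon T\to A$ such that
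\begin{equation}\label{intertwiner}
\tau(tg)=\psi(g)^{-1}\tau(t)\varphi(g)\qquad\text{for all }t\in T,\ g\in G.
\end{equation}
\end{defi}

In this case $\varphi(g)=\psi(g)^{\tau(t)}$ for $g\in G_t$. The pointwise product of an intertwiner from $\psi$ to $\varphi$ and one from $\varphi$ to $\chi$ is an intertwiner from $\psi$ to $\chi$.

Up to inversion, \eqref{intertwiner} is the defining relation of the pile HNN-extension of \cite[Definition 6.7]{HZ}. The next proposition takes the place of \cite[Propositions 5.4 and 5.7]{HZ}. Its outline (finite kernel, patching over clopen sets, Zorn's lemma) is also theirs.

\begin{prop}\label{lifting}
Assume (a) and (b). Let $\alpha\colon B\to A$ be an epimorphism, let $\psi\colon G\to B$ and $\varphi\colon G\to A$ be homomorphisms, and let $\tau$ be an intertwiner from $\alpha\psi$ to $\varphi$. Then there are a homomorphism $\zeta\colon G\to B$ and an intertwiner $\theta$ from $\psi$ to $\zeta$ with $\alpha\zeta=\varphi$ and $\alpha\theta=\tau$.
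\end{prop}

\begin{proof}
Put $K=\Ker\alpha$. In Steps 1 and 2 we assume that $K$ is finite, and we fix a map $b\colon T\to B$ with $\alpha b=\tau$, using (F1).

\medskip
\emph{Step 1: There is a lift $\zeta$ of $\varphi$ such that for every $t\in T$ there is $k\in K$ with $\zeta(g)=\psi(g)^{b(t)k}$ for all $g\in G_t$.}

Let $S=\bigcup_tG_t$ and define $s\colon S\to B$ by $s(g)=\psi(g)^{b(t)}$ for $g\in G_t$. This is well defined by Lemma~\ref{disjoint}. It is continuous because $S$ is a quotient of the compact space $\{(t,g)\mid tg=t\}$. It lifts $\varphi|_S$ and is a homomorphism on each $G_t$.

Choose an open $V\normal B$ with $V\cap K=1$. By uniform continuity there is an open $U\normal G$ such that $\varphi(U)\le\alpha(V)$ and, for $g\in S$, the coset $s(g)V$ depends only on $gU$. Consider the finite group
$$
E=\{(hU,cV)\mid h\in G,\ c\in B,\ \varphi(h)=\alpha(c)\}\le G/U\times B/V,
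$$
which projects onto $G/U$, and its subgroups
$$
E_{t,k}=\{(gU,s(g)^kV)\mid g\in G_t\},\qquad t\in T,\ k\in K.
$$
These are permuted by conjugation. Indeed, if $\varphi(h)=\alpha(c)$, then by \eqref{intertwiner} we have $b(t)kc=\psi(h)b(th)k'$ for some $k'\in K$, and so $(hU,cV)$ conjugates $E_{t,k}$ to $E_{th,k'}$.

By (b), the map $G\to G/U$ lifts to a homomorphism $g\mapsto(gU,\beta(g))\in E$ that maps each $G_t$ into some $E_{t',k}$. By the choice of $U$, this gives $\beta(g)=s(g)^kV$ for all $g\in G_t$.

As $\varphi(U)\le\alpha(V)$, each coset $\beta(g)$, $g\in G$, contains a preimage $\zeta(g)$ of $\varphi(g)$. Since $B$ embeds in $A\times B/V$, this preimage is unique and $\zeta$ is a continuous homomorphism. By uniqueness, $\zeta(g)=s(g)^k$ for $g\in G_t$.

\medskip
\emph{Step 2: Construction of $\theta$.}

Fix $t\in T$, take $k$ as in Step 1, and put $c(z)=b(z)k$ for $z\in T$. The equation
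\begin{equation}\label{local}
c(zg)=\psi(g)^{-1}c(z)\zeta(g)
\end{equation}
always holds modulo the finite group $K$, so it holds on an open subset of $T\times G$. This subset contains $\{t\}\times G_t$, which is the intersection of the compact sets $\{(z,g)\mid z,zg\in Z\}$ as $Z$ runs through the clopen neighborhoods of $t$. So there is one such $Z$ for which \eqref{local} holds whenever $z,zg\in Z$. This says precisely that
$$
zg\mapsto\psi(g)^{-1}c(z)\zeta(g),\qquad z\in Z,\ g\in G,
$$
is well defined on the invariant clopen set $ZG$. This map is continuous, lifts $\tau$, and intertwines $\psi$ and $\zeta$. Finitely many of the sets $ZG$ cover $T$. Define $\theta$ at each point by using the first of them that contains it.

\medskip
\emph{Step 3: Arbitrary $K$.}

Consider the triples $(N,\zeta_N,\theta_N)$, where $N\le K$ is normal in $B$ and $(\zeta_N,\theta_N)$ solves the problem for $B/N\to A$. There is one with $N=K$. Say that one triple lies below another if its subgroup is smaller and its maps lift those of the other. Every chain has a lower bound, since $B/\bigcap_i N_i=\varprojlim_i B/N_i$, so there is a minimal triple. For every open $V\normal B$, Steps 1 and 2 apply to $B/(N\cap V)\to B/N$, whence $N\le V$ by minimality. Thus $N=1$.
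\end{proof}

\section{Two split extensions}\label{sec models}

In this section $T$ is any nonempty profinite $G$-space; neither (a) nor (b) is needed.

The first lemma replaces $\rho$ by a monomorphism. It is a variant of the Kaloujnine--Krasner embedding into a wreath product; compare the use of wreath products in \cite{RS}.

\begin{lem}\label{wreath}
Let $\rho\colon G\to L$ be injective on every $G_t$. Then there are a group $A\ge L$, a monomorphism $\varphi\colon G\to A$, and an intertwiner $\tau\colon T\to A$ from $\rho$ to $\varphi$.
\end{lem}

\begin{proof}
The action $(t,l)g=(tg,l\rho(g))$ of $G$ on $T\times L$ is free. By (F1) there is a map $f\colon T\times L\to G$ with
\begin{equation}\label{f}
f(tg,l)=f(t,l\rho(g)^{-1})\,g.
\end{equation}
For each open $U\normal G$ choose an open $V_U\normal L$ such that $f(t,l)U$ depends only on $t$ and $lV_U$. Let $M_U$ be the finite group of all functions $L/V_U\to G/U$, on which $L$ acts by $m^l(x)=m(xl^{-1})$. Put $M=\prod_UM_U$ and $A=L\ltimes M$.

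The constant functions give a monomorphism $\iota\colon G\to M$ whose image commutes with $L$. So $\varphi(g)=\rho(g)\iota(g)$ defines a monomorphism $G\to A$. Let $\tau(t)\in M$ have $U$-coordinate $lV_U\mapsto f(t,l)U$. Then $\tau$ is continuous, and \eqref{f} reads
\[
\tau(tg)=\tau(t)^{\rho(g)}\iota(g)=\rho(g)^{-1}\tau(t)\varphi(g).\qedhere
\]
\end{proof}

The second lemma controls the intersections with the conjugates of $L$. It uses the familiar derivation $g\mapsto t_0-t_0g$ into an augmentation kernel, the module on which relative cohomology is based (cf.\ \cite{Wilkes}), here induced from $G$ to $L$.

\begin{lem}\label{affine}
Let $G\le L$. Then there are a group $A\ge L$, a monomorphism $\varphi\colon G\to A$, and an intertwiner $\tau\colon T\to A$ from the inclusion to $\varphi$, such that
\begin{itemize}
\item[(i)] $\varphi^{-1}(L^{\tau(t)})=G_t$ for every $t\in T$;
\item[(ii)] for every $a\in A$ and every prime $p$, each pro-$p$ subgroup of $\varphi^{-1}(L^a)$ fixes a point of $T$.
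\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be the quotient of $T\times L$ by the $G$-action $(t,l)g=(tg,g^{-1}l)$. It is a profinite $L$-space under right multiplication, and $q(t,l)=Gl$ defines an $L$-map $q\colon X\to G\backslash L$. We identify the fiber of $q$ over the trivial coset $o$ with the $G$-space $T$, via $t\mapsto(t,1)$.

Let $R=\prod_p\F_p$, the product over the primes $p$ with $\mathbb Z/p\in\C$; so $R=\F_p$ in the pro-$p$ case. Extend $q$ linearly and put
$$
M=\Ker\bigl(q\colon R[[X]]\to R[[G\backslash L]]\bigr),\qquad A=L\ltimes M.
$$
Fix $t_0\in T$ and define
$$
\varphi(g)=g^{t_0}=(g,t_0-t_0g),\qquad \tau(t)=(1,t_0-t).
$$
Both maps take values in $A$. The map $\varphi$ is a monomorphism, being conjugation inside $L\ltimes R[[X]]$, and
$$
g^{-1}\tau(t)\varphi(g)=\bigl(1,(t_0-t)g+t_0-t_0g\bigr)=\tau(tg).
$$

Every conjugate of $L$ in $A$ has the form $L^m$ with $m\in M$. By \eqref{fixed}, $\varphi^{-1}(L^m)$ is the stabilizer in $G$ of the element $\mu=t_0-m$ of $R[[X]]$. Taking $m=t_0-t$ gives (i).

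For (ii), let $D\ne1$ be a pro-$p$ subgroup of $G$ that fixes $\mu$. By (F2), the map $X\to G\backslash L$ is an inverse limit of maps $q_i\colon X_i\to Y_i$ of finite $L$-sets. Let $T_i\subseteq X_i$ be the fiber over the image of $o$, so that $T=\varprojlim T_i$. The coefficients of the image of $\mu$ in $\F_p[X_i]$ are constant on the $D$-orbits, and their sum over $T_i$ is $1$, because $q(\mu)=o$. Hence some $D$-orbit in $T_i$ has length prime to $p$, and so is a fixed point. By compactness, $D$ fixes a point of $T$.
\end{proof}

\section{Embeddings into free products}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{wreath} gives a group $L_1\ge L$, a monomorphism $\varphi_1\colon G\to L_1$, and an intertwiner $\tau_1\colon T\to L_1$ from $\rho$ to $\varphi_1$. View $G$ as a subgroup of $L_1$ via $\varphi_1$. Lemma~\ref{affine} then gives a group $A\ge L_1$, a monomorphism $\varphi\colon G\to A$, and an intertwiner $\tau_2$ from $\varphi_1$ to $\varphi$. The product $\tau=\tau_1\tau_2$ is an intertwiner from $\rho$ to $\varphi$.

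Take a free pro-$p$ group $F$ with an epimorphism onto $A$, and extend this by the inclusion $L\to A$ to an epimorphism $\alpha\colon H=L\amalg F\to A$. By Proposition~\ref{lifting}, there are a homomorphism $\zeta\colon G\to H$ and an intertwiner $\theta$ from $\rho$ to $\zeta$ such that $\alpha\zeta=\varphi$ and $\alpha\theta=\tau$. Since $\varphi$ is injective, so is $\zeta$. For $\sigma\in H$ put
$$
D_\sigma=\zeta^{-1}(L^\sigma)\le\varphi^{-1}\bigl(L_1^{\alpha(\sigma)}\bigr).
$$

Let $t\in T$. As $\zeta(G_t)=\rho(G_t)^{\theta(t)}$, we have $G_t\le D_{\theta(t)}$. As $L_1^{\tau(t)}=L_1^{\tau_2(t)}$, Lemma~\ref{affine}(i) gives the opposite inclusion. Thus $\zeta(G_t)=L^{\theta(t)}\cap\zeta(G)$.

Conversely, suppose that $D_\sigma\ne1$. By Lemma~\ref{affine}(ii),
\begin{equation}\label{elliptic}
D_\sigma\le G_t\quad\text{for some }t\in T.
\end{equation}
Then $1\ne\zeta(D_\sigma)\le L^\sigma\cap L^{\theta(t)}$, so $L^\sigma=L^{\theta(t)}$ by (F3). Hence $L^\sigma\cap\zeta(G)=\zeta(G_t)$, and \eqref{goal} follows.
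\end{proof}

Theorem~\ref{first} is the case in which $\rho$ is an isomorphism. There Lemma~\ref{wreath} can be skipped, and $X=T$ in Lemma~\ref{affine}.

For pro-$\C$ groups only \eqref{elliptic} needs a further argument.

\begin{lem}\label{Sylow}
Let a profinite group $D$ act on a nonempty profinite space $T$, with $D_t\cap D_{t'}=1$ for $t\ne t'$. If for every prime $p$ each pro-$p$ subgroup of $D$ fixes a point, then $D$ fixes a point.
\end{lem}

\begin{proof}
Suppose first that $D$ is infinite, and let $U\normal D$ be open. Then $U$ has a nontrivial Sylow subgroup $P$. It fixes exactly one point $t$, so $N_D(P)\le D_t$. The Frattini argument gives $D=N_D(P)U=D_tU$. Thus $D$ fixes a point of $T/U$, and (F2) applies.

Now let $D\ne1$ be finite. If the stabilizers of the points of an orbit have order $n>1$, then together they contain $|D|(n-1)/n\ge|D|/2$ nontrivial elements. Different orbits account for disjoint sets of such elements, so at most one orbit has nontrivial stabilizers. Every nontrivial Sylow subgroup of $D$ fixes a point, necessarily in this orbit. So its length is prime to $|D|$, and hence is $1$.
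\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Repeat the proof of Theorem~\ref{main} with a free pro-$\C$ group $F$ and the free pro-$\C$ product. By Lemma~\ref{affine}(ii), for every prime $p$ each pro-$p$ subgroup of $D_\sigma$ fixes a point of $T$. So \eqref{elliptic} follows from Lemmas \ref{disjoint} and \ref{Sylow}.
\end{proof}

\end{document}
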